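\documentclass[preprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{braket}
\usepackage{hyperref}

\begin{document}

\title{Exact dynamics of squeezed light in a lossy cavity with a depleted pump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degenerate parametric down conversion in a lossy cavity, keeping the depletion and the quantum fluctuations of a rapidly damped pump mode. We show that the Lindblad master equation is integrable for every pump strength, loss rate and nonlinearity, by constructing a superoperator that commutes with its generator. This reduces the full time-dependent density operator to the entire solutions of one ordinary differential equation. When the one- and two-photon loss rates are equal, the dynamics separates into that of two independent Brownian pendula. We also bound the quadrature noise at all times and find its minimum. For a pump amplitude $g$ times threshold, the smallest variance is asymptotic to $1/(1+g)+\lambda^{-1/2}$ for large $\lambda$, where $\lambda$ is the photon number that depletion alone would allow.
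\end{abstract}

\maketitle

\section{Introduction}
Light with less noise in one quadrature than the vacuum was first observed in 1985~\cite{Slusher}, and was produced by parametric down conversion in a cavity a year later~\cite{Wu}. Such cavities now supply the squeezed light of gravitational-wave detectors~\cite{LIGO}. In superconducting circuits the same process can be so strong that a few signal photons deplete the pump, and it is then used to stabilize cat qubits~\cite{Mirrahimi}. In both settings one wants to know the state of the light after the pump is switched on.

Seifoory \textit{et al.}~\cite{Seifoory} answered this question for an undepleted classical pump. They found that the cavity holds a squeezed thermal state (STS) at all times, with a squeezed variance that approaches $1/(1+g)$, where $g$ is the ratio of the pump amplitude to its threshold value. Their solution has since been extended to many modes~\cite{multimode} and to a thermal bath~\cite{Hughes}. All these solutions rely on a generator that is quadratic in the mode operators, a property that depletion destroys. Depletion has been treated by letting the signal act back on classical pump amplitudes~\cite{Chikalkin}, and by separating a Gaussian evolution from a non-Gaussian remainder that must be computed separately~\cite{Vendromin}.

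When the pump mode is rapidly damped, depletion appears as two-photon loss. The steady state of this model was found by Drummond, McNeil and Walls in 1981~\cite{DMW}, and exact steady states are now known for more general cavities~\cite{Bartolo,Roberts}. Less is known about the dynamics. Wolinsky and Carmichael~\cite{WC} represented it as a diffusion in two bounded real variables. Kinsler and Drummond~\cite{KD} obtained the tunneling rate at large photon number, and this slowest rate remains a subject of active work~\cite{Noachtar,Liang}. Complete diagonalizations have been given by McDonald and Clerk~\cite{McDonald} for a Kerr cavity and by Tokieda~\cite{Tokieda} with two-photon loss, but only without a pump. Both use the phase rotation symmetry that the pump breaks.

Here we show that the pumped cavity has a hidden symmetry, and we use it to determine all the decay modes. The symmetry arises because the generator is equivalent to a two-particle Hamiltonian of the integrable family introduced by Inozemtsev~\cite{Inozemtsev,Oshima,Takemura}. The integrability of that family is known. To our knowledge, its connection with the parametric oscillator and the resulting solution of the master equation are new, as is the sharp limit on transient squeezing that we derive.

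Section II introduces the master equation and Section III gives its solution. Section IV expresses the observables in terms of this solution and treats a separable case. The noise under weak and strong pumping is the subject of Section V, and Section VI concludes. The longer proofs are in the Appendix.

\section{The Lindblad master equation}
A signal mode $b$, with intensity decay rate $\Gamma$, is coupled to a pump mode $a$ at twice its frequency by $i\hbar\chi(b^2a^\dagger-b^{\dagger2}a)$. The pump mode is driven on resonance with constant amplitude for $t>0$. We assume that its decay rate $\Gamma_P$ is much larger than all the other rates, including $g\Gamma$. Eliminating it gives the standard equation~\cite{DMW,WC}
\begin{equation}\label{master}
\dot\rho=\mathcal L\rho=\frac{g\Gamma}{4}[b^{\dagger2}-b^2,\rho]+\Gamma\mathcal D[b]\rho+\kappa\mathcal D[b^2]\rho
\end{equation}
in the interaction picture, where $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$ and $\kappa=4\chi^2/\Gamma_P$. We make no further approximation. For $\kappa=0$ this is the equation solved in Ref.~\cite{Seifoory}. We take $g,\Gamma,\kappa>0$ and define
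\begin{equation}
\sigma=\frac{\Gamma}{2\kappa},\qquad \lambda=g\sigma,\qquad \tau=\kappa t,
\end{equation}
so that $\mathcal L/\kappa=\mathcal D[b^2-\lambda]+2\sigma\mathcal D[b]$. Without linear loss the coherent states $\ket{\pm\sqrt\lambda}$ would be stationary.

As in the generalized $P$ representation~\cite{DMW,WC}, we use the operators
\begin{equation}
\Omega(x,y)=e^{\sqrt\lambda\,xb^\dagger}\ket0\bra0e^{\sqrt\lambda\,yb},
\end{equation}
which have trace $e^{\lambda xy}$ and satisfy
\begin{equation}\label{rules}
b\Omega=\sqrt\lambda\,x\Omega,\quad \Omega b^\dagger=\sqrt\lambda\,y\Omega,\quad
\sqrt\lambda\,b^\dagger\Omega=\partial_x\Omega,\quad \sqrt\lambda\,\Omega b=\partial_y\Omega .
\end{equation}
These rules give
\begin{equation}\label{K}
\mathcal L\Omega=-\frac\kappa2K\Omega,\qquad K=-G_x-G_y+W,
\end{equation}
where
\begin{gather}
d_x=(1-x^2)\partial_x-2\sigma x,\qquad G_x=d_x\partial_x,\\
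W=\lambda^2(x^2+y^2-2x^2y^2)-4\sigma\lambda xy,
\end{gather}
and $d_y$, $G_y$ are defined in the same way. Let
\begin{equation}
p=(1-x^2)(1-y^2),\qquad w=p^{\sigma-1}.
\end{equation}
On smooth functions on the square $[-1,1]^2$, the operator $K$ is symmetric with respect to the weight $w$, since the boundary terms carry a factor $(1-x^2)^\sigma$ or $(1-y^2)^\sigma$. This is the detailed balance that underlies the steady state of Ref.~\cite{DMW}. All integrals over $x$ and $y$ below run over this square.

\section{Analytic solution of the Lindblad master equation}
We show in this section and in the Appendix that the solution of Eq.~(\ref{master}) starting from the vacuum is
\begin{equation}\label{solution}
\rho(t)=\sum_je^{-\kappa E_jt/2}\,\psi_j(0,0)\,\rho_j,\qquad
\rho_j=\iint w\,\psi_j\,\Omega\,dx\,dy,
\end{equation}
where the numbers $E_j$ and the functions $\psi_j$ are obtained as follows. Write $G=G_x$ and consider the fourth-order ordinary differential equation
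\begin{multline}\label{ode}
G^2\varphi+E\,G\varphi+4\sigma\lambda\big[xG\varphi+(2-\sigma)(1-x^2)\varphi'-\sigma x\varphi\big]\\
-\lambda^2(1-x^2)\big[(1-x^2)\varphi\big]''+(q-\lambda^2)\varphi=0,
\end{multline}
together with one of the two conditions
\begin{equation}\label{corner}
(+):\ \ 4\sigma\varphi'(1)=(E+4\sigma\lambda)\varphi(1),\qquad\quad (-):\ \ \varphi(1)=0 .
\end{equation}
\emph{The index $j$ runs exactly once over the triples $(E,q,\pm)$ for which Eqs.~(\ref{ode}) and (\ref{corner}) have a nonzero entire solution $\varphi(x)$.} That solution is unique up to a factor. The corresponding function
\begin{equation}\label{series}
\psi(x,y)=\sum_{n\ge0}\varphi_n(x)(1-y)^n
\end{equation}
is generated from $\varphi_0=\varphi$ and $\varphi_{-1}=\varphi_{-2}=0$ by
\begin{equation}\label{rec}
2(n+1)(n+\sigma)\varphi_{n+1}=\big[n(n+2\sigma-1)-G+W_0-E\big]\varphi_n+W_1\varphi_{n-1}+W_2\varphi_{n-2},
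\end{equation}
where
\begin{equation}
W_0=\lambda^2(1-x^2)-4\sigma\lambda x,\quad W_1=4\sigma\lambda x-2W_2,\quad W_2=\lambda^2(1-2x^2).
\end{equation}
It is entire in both variables and obeys $\psi(y,x)=\pm\psi(x,y)$. We take it real, with $\iint w\psi^2\,dx\,dy=1$.

The sum in Eq.~(\ref{solution}) converges absolutely in trace norm for all $t\ge0$. Replacing $\psi_j(0,0)$ by $\psi_j(x_0,y_0)$ gives the evolution of $\Omega(x_0,y_0)$ for any complex $x_0,y_0$. This covers initial coherent states and cat states, and differentiation with respect to $x_0$ and $y_0$ covers every $\ket m\bra n$.

The reduction to one variable is due to the operator
\begin{equation}\label{Q}
Q=(d_xd_y-pM)(\partial_x\partial_y-M)+T,
\end{equation}
where
\begin{align}
M&=\lambda^2xy+2\sigma\lambda,\\
T&=(2\sigma-1)\lambda\big[(2\sigma+1)\lambda x^2y^2-\lambda(x^2+y^2)+4\sigma^2xy\big].
\end{align}
We prove in the Appendix that, for all $\sigma$ and $\lambda$,
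\begin{equation}\label{commute}
[Q,K]=0 .
\end{equation}
The coefficients of $Q$ are polynomials. Applying Eq.~(\ref{rules}), with the order of factors reversed, therefore turns $Q$ into a superoperator that is polynomial in $b$ and $b^\dagger$ and commutes with $\mathcal L$. The leading parts of $-K$ and $Q$ are the sum and the product of $(1-x^2)\partial_x^2$ and $(1-y^2)\partial_y^2$, so the two operators are algebraically independent. The $\psi_j$ are their joint eigenfunctions, $K\psi=E\psi$ and $Q\psi=q\psi$, and Eq.~(\ref{ode}) is what these two equations become on the edge $y=1$.

The requirement that $\varphi$ be entire is a quantization condition of the kind that solves the Rabi model~\cite{Braak}, and it can be made explicit. The only finite singular points of Eq.~(\ref{ode}) are $x=\pm1$. Both are regular, with exponents $0,1,1-\sigma,2-\sigma$. At each of them there are two independent power series solutions, with radius of convergence at least 2. Equation~(\ref{corner}) selects one series $\varphi_\pm$ at $x=1$. If $\chi_1,\chi_2$ are the two series at $x=-1$, then $\varphi_\pm$ is entire precisely when
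\begin{equation}\label{quant}
\operatorname{rank}\Big(\varphi_\pm^{(k)}(0),\ \chi_1^{(k)}(0),\ \chi_2^{(k)}(0)\Big)_{k=0,1,2,3}=2 .
\end{equation}
These are two transcendental equations for the two unknowns $E$ and $q$.

Two known results serve as checks. For $\lambda=0$ we have $Q=G_xG_y$, and Eq.~(\ref{ode}) factors as $(G+e_m)(G+e_n)\varphi=0$, where $e_n=n(n+2\sigma-1)$ are the Gegenbauer eigenvalues. The decay rates $\kappa(e_m+e_n)/2$ are those of the unpumped cavity~\cite{Tokieda}. For any $\lambda$, the function $\varphi=e^{\lambda x}$ is a $(+)$ solution with $E=0$ and $q=(2\sigma-1)^2\lambda^2$. It gives $\psi\propto e^{\lambda xy}$, which is the steady state of Refs.~\cite{DMW,WC}.

To see where the symmetry comes from, set
\begin{equation}\label{angles}
x=\cos\frac{\theta_++\theta_-}{2},\qquad y=\cos\frac{\theta_+-\theta_-}{2}.
\end{equation}
Angles of this kind were used in Ref.~\cite{KD} to make the diffusion constant. With $k=\sigma-\frac12$ we find
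\begin{multline}\label{ino}
p^{k/2}Kp^{-k/2}=\sum_\pm\Big[-2\partial_{\theta_\pm}^2+\frac{\lambda^2}{2}\sin^2\theta_\pm-2\sigma\lambda\cos\theta_\pm\Big]\\
+\frac{k(k-1)}{\sin^2\frac12(\theta_++\theta_-)}+\frac{k(k-1)}{\sin^2\frac12(\theta_+-\theta_-)}-2k^2 .
\end{multline}
This is a trigonometric $BC_2$ Inozemtsev Hamiltonian~\cite{Takemura}, for which commuting operators were constructed by Oshima~\cite{Oshima}. Our proof of Eq.~(\ref{commute}) is direct and does not use that construction.

\section{Squeezing and some properties of the solution}
From now on the cavity starts in the vacuum. For an entire function $f(x,y)$ define
\begin{equation}
\overline f=\big[e^{-\tau K/2}(e^{\lambda xy}f)\big](0,0)=\sum_je^{-E_j\tau/2}\psi_j(0,0)\iint w\,\psi_j\,e^{\lambda xy}f\,dx\,dy .
\end{equation}
This is an average over a probability distribution on the square, namely the positive $P$ distribution of Ref.~\cite{WC}. Indeed, the diffusion semigroup generated by $G_x+G_y$ preserves positivity, the Trotter formula extends this to $-K$ because $W$ is bounded, and $Ke^{\lambda xy}=0$ gives $\overline1=1$. Equations~(\ref{rules}) and (\ref{solution}) give
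\begin{equation}\label{moments}
\braket{b^{\dagger n}b^m}=\lambda^{(m+n)/2}\,\overline{x^my^n}.
\end{equation}
The averages obey $d\overline f/d\tau=\overline{Lf}$, where
\begin{equation}\label{L}
L=-\tfrac12e^{-\lambda xy}Ke^{\lambda xy}=\tfrac12(1-x^2)\partial_x^2+\big[\lambda y(1-x^2)-\sigma x\big]\partial_x+(x\leftrightarrow y).
\end{equation}

The squeezed and stretched quadratures are $X=i(b^\dagger-b)$ and $Y=b+b^\dagger$. Their means vanish by parity. In terms of $Z=\lambda(x-y)^2$ and $R=\lambda(x+y)^2$, their variances are
\begin{equation}\label{variances}
V=\braket{X^2}=1-\overline Z,\qquad U=\braket{Y^2}=1+\overline R,
\end{equation}
and the uncertainty relation reads $UV\ge1$.

We will also need a bound on the higher moments of $Z$. Let $\zeta=\sqrt\lambda(x-y)$. For real $\beta$,
\begin{equation}\label{subgauss}
\overline{e^{\beta\zeta}}=\braket{e^{-\beta b^\dagger}e^{\beta b}}=e^{\beta^2/2}\braket{e^{\beta(b-b^\dagger)}}\le e^{\beta^2/2},
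\end{equation}
because the last operator is unitary. Each moment of $Z$ is thus bounded independently of time and of the parameters. In particular, the inequality $z^4\le2(4/e)^4\cosh z$ with $z=2\zeta$ gives
\begin{equation}\label{Z2}
\overline{Z^2}\le32/e^2<9/2 .
\end{equation}

The interaction in Eq.~(\ref{ino}) vanishes for $\Gamma=\kappa$ and for $\Gamma=3\kappa$. In the first case the solution takes a very simple form. Here $\lambda=g/2$, and Eq.~(\ref{L}) becomes
\begin{equation}
L=\sum_\pm\big(\partial_{\theta_\pm}^2-\lambda\sin\theta_\pm\,\partial_{\theta_\pm}\big).
\end{equation}
This describes two independent overdamped Brownian pendula. The vacuum corresponds to $\theta_+=\pi$ and $\theta_-=0$, so one pendulum starts upright and the other hanging. If $\Pi_\tau(\theta|\theta_0)$ is the transition density of one pendulum on the real line, then
\begin{equation}
\rho(t)=\iint_{\mathbb R^2}\Pi_\tau(\theta_+|\pi)\,\Pi_\tau(\theta_-|0)\,e^{-\lambda xy}\,\Omega(x,y)\,d\theta_+d\theta_-,
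\end{equation}
with $x,y$ given by Eq.~(\ref{angles}). Writing $c_\pm(\tau)$ for the mean of $\cos\theta_\pm$, we obtain
\begin{equation}
V=1-\lambda(1-c_+)(1-c_-),\quad U=1+\lambda(1+c_+)(1+c_-),\quad \braket{b^\dagger b}=\frac\lambda2(c_++c_-).
\end{equation}
Under strong pumping, squeezing builds up as the hanging pendulum spreads to its equilibrium width, and it is lost when the upright pendulum falls.

\section{Results}
We return to arbitrary $\sigma$ and compare the noise with that of the STS, whose variances are
\begin{equation}
V_0=\frac{1+ge^{-(1+g)\Gamma t}}{1+g},\qquad U_0=1+g\,\frac{e^{(g-1)\Gamma t}-1}{g-1}.
\end{equation}
Applying Eq.~(\ref{L}) to $Z$ and $R$, and using $4\lambda xy=R-Z$, gives
\begin{align}
\frac{dV}{d\tau}&=2\sigma-2(\lambda+\sigma)V+\tfrac12\overline F,\qquad F=R+Z+RZ-Z^2,\label{dV}\\
\frac{dU}{d\tau}&=2\sigma+2(\lambda-\sigma)U-\tfrac12\,\overline{R+Z+R^2-RZ}.\label{dU}
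\end{align}
Without the last terms, these are the equations for $V_0$ and $U_0$. By Eq.~(\ref{moments}),
\begin{equation}
\overline{(R-Z)(1+R)}=4\braket{b^\dagger Y^2b}\ge0,\qquad \overline{(R-Z)(1-Z)}=4\braket{b^\dagger X^2b}\ge0 .
\end{equation}
The first inequality shows that the last term of Eq.~(\ref{dU}) is not positive, so $U\le U_0$. The second shows that $\overline F\le2\overline R$. For a lower bound on $\overline F$ we drop $RZ\ge0$ and use Eq.~(\ref{Z2}) together with $\overline R+\overline Z=U-V\ge1/V-V$. Thus, at all times,
\begin{equation}\label{F}
\frac1V-V-\frac92\ \le\ \overline F\ \le\ 2(U_0-1).
\end{equation}

\subsection{Weak pumping regime}
For $g<1$ we have $U_0-1\le g/(1-g)$. Since also $V\le1$, integrating Eq.~(\ref{dV}) with Eq.~(\ref{F}) gives
\begin{equation}
-\frac{9}{8\sigma(1+g)}\ \le\ V-V_0\ \le\ \frac{g}{2\sigma(1-g^2)} .
\end{equation}
Below threshold, the STS therefore gives the squeezed variance with an error of order $\kappa/\Gamma$, uniformly in time.

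\subsection{Strong pumping regime}
The following bounds hold for every $g$, but they matter most above threshold. The left inequality in Eq.~(\ref{F}) gives
\begin{equation}
2V\frac{dV}{d\tau}\ge1+\big(4\sigma-\tfrac92\big)V-(4\lambda+4\sigma+1)V^2 .
\end{equation}
The right side has one positive root, which is less than $V(0)=1$, and it is positive between zero and that root. Hence $V$ never falls below the root:
\begin{equation}\label{lower}
V(t)\ \ge\ \frac{2\sigma-\frac94+\sqrt{(2\sigma-\frac94)^2+4\lambda+4\sigma+1}}{4\lambda+4\sigma+1}.
\end{equation}
The right inequality in Eq.~(\ref{F}), with $U_0-1\le e^{g\Gamma t}$ and $g\Gamma t=2\lambda\tau$, gives
\begin{equation}\label{upper}
V(t)\ \le\ \frac1{1+g}+e^{-g\Gamma t}+\frac{e^{g\Gamma t}}{4\lambda}.
\end{equation}
For $\lambda\ge1/4$, this bound equals $1/(1+g)+\lambda^{-1/2}$ at the time
\begin{equation}
t_*=\frac{\ln(2\sqrt\lambda)}{g\Gamma}.
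\end{equation}
We prove in the Appendix that no other time does asymptotically better:
\begin{equation}\label{limit}
\inf_{t\ge0}V(t)=\big[1+o(1)\big]\left(\frac1{1+g}+\frac1{\sqrt\lambda}\right)\quad\text{as }\lambda\to\infty,\ \text{uniformly in }\sigma>0 .
\end{equation}

The limit $1/(1+g)$ of Ref.~\cite{Seifoory} is thus accurate for $g\ll\Gamma/2\kappa$. For $g\gg\Gamma/2\kappa$ the best variance is $\sqrt{2\kappa/g\Gamma}$, which falls only as the fourth root of the pump power. An inverse square root dependence on the pump photon number is known for the lossless amplifier with a quantized pump~\cite{KFD}, and the rise and subsequent loss of squeezing above threshold appears in the model of Ref.~\cite{Chikalkin}. Equation~(\ref{limit}) gives the sharp limit for the full quantum dynamics of Eq.~(\ref{master}), for any amount of linear loss.

\section{Conclusion}
We have shown that the master equation for degenerate down conversion in a lossy cavity remains solvable when pump depletion is included as two-photon loss. Its generator commutes with an explicit superoperator. Its decay modes are labelled without repetition by two eigenvalues and a sign, and all of them follow from Eq.~(\ref{ode}). The decay rates are in general roots of transcendental equations rather than elementary expressions. Since Eq.~(\ref{master}) also describes a dissipative cat qubit with one-photon loss, the same solution applies there.

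We have also bounded the error in the squeezed variance of the STS and found the limit that depletion places on transient squeezing. Our results assume a constant resonant drive, a rapidly damped pump mode and a reservoir at zero temperature. We have not determined whether a commuting superoperator survives detuning or a Kerr nonlinearity.

\appendix*
\section{Derivation of Eqs.~(\ref{solution}), (\ref{ode}), (\ref{commute}) and (\ref{limit})}

\subsection{The commuting operator}
We use a second-order intertwining operator, an idea from two-dimensional supersymmetric quantum mechanics~\cite{AIN}. Here the intertwining fails by a function $J$, and the role of $T$ is to compensate for this. Subscripts $x,y$ on functions denote partial derivatives. Let
\begin{equation}
C=\partial_x\partial_y-M,\qquad C^*=d_xd_y-pM,\qquad \tilde K=-\partial_xd_x-\partial_yd_y+W .
\end{equation}
Integration by parts gives $\iint pw\,f\,C\psi=\iint w\,(C^*f)\psi$, so $Q=C^*C+T$ is symmetric for the weight $w$. Since $\partial_xd_x=(1-x^2)\partial_x^2-2(\sigma+1)x\partial_x-2\sigma$, the operator $\tilde K$ is symmetric for the weight $pw$.

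We have the operator identities
\begin{align}
\partial_x\partial_y(G_x+G_y)&=(\partial_xd_x+\partial_yd_y)\partial_x\partial_y,\\
[\partial_x\partial_y,W]&=W_y\partial_x+W_x\partial_y-8\lambda^2xy-4\sigma\lambda,\\
MG_x-\partial_xd_xM&=2\big[xM-(1-x^2)M_x\big]\partial_x+2(\sigma+1)xM_x+2\sigma M\nonumber\\
&=-W_y\partial_x+2(\sigma+1)\lambda^2xy+2\sigma M,
\end{align}
together with the last one with $x$ and $y$ exchanged. When they are combined all derivatives cancel, leaving
\begin{equation}
CK-\tilde KC=J,\qquad J=4(2\sigma-1)\lambda(\lambda xy+\sigma).
\end{equation}
The adjoint relation is $KC^*-C^*\tilde K=pJ$. It follows that
\begin{equation}\label{CC}
[C^*C,K]=C^*J-pJC=(1-x^2)(d_yJ)\partial_x+(1-y^2)(d_xJ)\partial_y+(d_xd_yJ),
\end{equation}
where $(d_yJ)$ is the function obtained by applying $d_y$ to $J$. On the other hand,
\begin{equation}\label{TK}
[T,K]=2(1-x^2)T_x\partial_x+2(1-y^2)T_y\partial_y+(d_xT_x)+(d_yT_y).
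\end{equation}
Direct differentiation gives
\begin{equation}
2T_x=4(2\sigma-1)\lambda\big[(2\sigma+1)\lambda xy^2-\lambda x+2\sigma^2y\big]=-(d_yJ),
\end{equation}
and by symmetry $2T_y=-(d_xJ)$. Equations~(\ref{CC}) and (\ref{TK}) therefore add to zero, which proves Eq.~(\ref{commute}).

\subsection{The expansion in decay modes}
Products of Gegenbauer polynomials in $x$ and $y$ form an orthonormal basis of $L^2(w)$. On a product of total degree $N=m+n$, the operator $-G_x-G_y$ has the eigenvalue $e_m+e_n$, which lies between $N^2/2-N$ and $N^2+2\sigma N$. As $W$ is bounded, $K$ is self-adjoint with discrete spectrum, and its ordered eigenvalues $E_j$ grow linearly with $j$. Smooth functions on the closed square belong to its domain.

Let $\psi$ be a normalized eigenfunction with eigenvalue $E$. Denote by $u_N$ and $v_N$ the norms of its parts of degree at least $N$ and at most $N$. Multiplication by $W$ changes the degree by at most 4, so projecting the eigenvalue equation gives
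\begin{equation}\label{tails}
(N^2/2-N-E)\,u_N\le\|W\|\,u_{N-4},\qquad (E-N^2-2\sigma N)\,v_N\le\|W\|\,v_{N+4}.
\end{equation}
For $N\ge3\sqrt{|E|}+8$, the first inequality gives $u_N\le4\|W\|u_{N-4}/N^2$. The normalized polynomials grow at most exponentially with $N$ on compact subsets of $\mathbb C^2$. Hence $\psi$ is entire, and on each compact set
\begin{equation}\label{growth}
|\psi|\le Ae^{A\sqrt{|E|}},
\end{equation}
with $A$ independent of the eigenfunction.

By Eq.~(\ref{commute}), $Q$ now maps each finite-dimensional eigenspace of $K$ into itself. It is symmetric, and both operators commute with the exchange of $x$ and $y$. We can therefore choose a real orthonormal basis $\psi_j$ of joint eigenfunctions, each with labels $(E,q,\pm)$. Equation~(\ref{K}) and the symmetry of $K$ give $\mathcal L\rho_j=-\kappa E_j\rho_j/2$.

To prove convergence we bound $\rho_j$. For large $E$ and $N\le\sqrt E/2$, the second inequality in Eq.~(\ref{tails}) gives $v_N\le2\|W\|v_{N+4}/E$. Thus $v_{N_1}\le(2\|W\|/E)^{\sqrt E/16}$ at $N_1=\lfloor\sqrt E/4\rfloor$. Now split $\Omega$ into its Taylor polynomial of degree $N_1$ and a remainder. The polynomial contributes at most a constant times $v_{N_1}$ to $\|\rho_j\|_1$. Since $\Omega$ is entire with values in the trace class, the remainder decreases on the square faster than any exponential in $N_1$. Therefore
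\begin{equation}
\|\rho_j\|_1=O\big(e^{-B\sqrt{E_j}}\big)\quad\text{for every }B>0 .
\end{equation}
With Eq.~(\ref{growth}), this shows that $\sum_j\psi_j(x_0,y_0)\rho_j$ converges absolutely and locally uniformly on $\mathbb C^2$. Its sum is $\Omega(x_0,y_0)$ on the square by completeness, and hence everywhere by analyticity. The same estimates hold when $\Omega$ is multiplied on either side by any polynomial in $b$ and $b^\dagger$. We may thus apply $d/dt$ and $\mathcal L$ term by term, which proves Eq.~(\ref{solution}) and its extension to other initial states.

\subsection{Reduction to one variable}
Suppose first that $\psi$ is analytic near a point of the line $y=1$, and put $\varphi(x)=\psi(x,1)$. We have $W=W_0+W_1(1-y)+W_2(1-y)^2$ and
\begin{equation}\label{Gpower}
G_y(1-y)^n=2n(n+\sigma-1)(1-y)^{n-1}-n(n+2\sigma-1)(1-y)^n .
\end{equation}
So $K\psi=E\psi$ is equivalent to Eq.~(\ref{rec}), and a solution is determined by its edge value $\varphi$. The case $n=0$ reads
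\begin{equation}\label{edge}
2\sigma\psi_y(x,1)=(G-W_0+E)\varphi .
\end{equation}
On the edge, $p=0$ and $d_y$ reduces to $-2\sigma$. For any solution of $K\psi=E\psi$, Eqs.~(\ref{Q}) and (\ref{edge}) then give
\begin{equation}\label{edgeQ}
(q-Q)\psi\big|_{y=1}=G(G-W_0+E)\varphi-2\sigma d_x(M_0\varphi)+(q-T_0)\varphi,
\end{equation}
where $M_0=\lambda^2x+2\sigma\lambda$ and $T_0=(2\sigma-1)[\lambda^2(2\sigma x^2-1)+4\sigma^2\lambda x]$. The coefficient of $4\sigma\lambda$ on the right is
\begin{equation}
G(x\varphi)-\sigma d_x\varphi-\sigma(2\sigma-1)x\varphi=xG\varphi+(2-\sigma)(1-x^2)\varphi'-\sigma x\varphi,
\end{equation}
and the coefficient of $\lambda^2$ is
\begin{equation}
-G[(1-x^2)\varphi]-2\sigma d_x(x\varphi)-(2\sigma-1)(2\sigma x^2-1)\varphi=-(1-x^2)[(1-x^2)\varphi]''-\varphi .
\end{equation}
The right side of Eq.~(\ref{edgeQ}) is therefore the left side of Eq.~(\ref{ode}). At the corner $(1,1)$, Eq.~(\ref{edge}) becomes
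\begin{equation}\label{cornerK}
2\sigma(\psi_x+\psi_y)=(E+4\sigma\lambda)\psi .
\end{equation}
It follows that the edge value of each $\psi_j$ is a nonzero entire solution of Eqs.~(\ref{ode}) and (\ref{corner}).

Next we prove uniqueness. By Eq.~(\ref{Gpower}), the lowest power that Eq.~(\ref{ode}) produces from $(1-x)^n$ is
\begin{equation}
4n(n-1)(n+\sigma-1)(n+\sigma-2)(1-x)^{n-2}.
\end{equation}
The coefficient is nonzero for $n\ge2$, so a solution analytic at $x=1$ is fixed by $\varphi(1)$ and $\varphi'(1)$. Either condition in Eq.~(\ref{corner}) leaves a single solution up to a factor. No two of the $\psi_j$ can thus have the same labels.

Conversely, let $\varphi$ be a nonzero entire solution of Eqs.~(\ref{ode}) and (\ref{corner}) for some complex $E$ and $q$, and define $\varphi_n$ by Eq.~(\ref{rec}). We first show that Eq.~(\ref{series}) converges near $y=1$. Fix $r\ge1$ and a large integer $N$. For $0\le n\le N$ let
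\begin{equation}
r_n=r(2-n/N),\qquad \mu_n=\max_{i\le n}\ \sup_{|x|\le r_i}|\varphi_i(x)| .
\end{equation}
For $|x|\le r_{n+1}$, Cauchy's estimates on a circle of radius $r/N$ give $|G\varphi_n|\le(10N^2+4\sigma N)\mu_n$. Once $N$ is large enough, depending on $r$, the right side of Eq.~(\ref{rec}) is at most $12N^2\mu_n$ in modulus. Hence $\mu_{n+1}\le6N^2\mu_n/[(n+1)(n+\sigma)]$, and
\begin{equation}
\sup_{|x|\le r}|\varphi_N|\le\frac{(6N^2)^N}{N!\,\sigma(\sigma+1)\cdots(\sigma+N-1)}\ \sup_{|x|\le2r}|\varphi| .
\end{equation}
The $N$th root of the right side tends to $6e^2$ for every $r$. So Eq.~(\ref{series}) defines an analytic solution of $K\psi=E\psi$ for all $x$ and $|1-y|<1/(6e^2)$.

By Eq.~(\ref{commute}), $(q-Q)\psi$ solves the same equation. Its edge value vanishes by Eqs.~(\ref{edgeQ}) and (\ref{ode}), and therefore $Q\psi=q\psi$.

Now consider $\eta(x,y)=\psi(x,y)\mp\psi(y,x)$, which is a joint solution near $(1,1)$. Equations~(\ref{corner}) and (\ref{cornerK}) give $\eta(1,1)=\eta_x(1,1)=0$ for either sign. Since $\eta(x,1)$ solves Eq.~(\ref{ode}), it vanishes identically, and so does $\eta$.

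Finally, write $\psi=\sum c_{mn}(1-x)^m(1-y)^n$ and fix $0<\epsilon<1/(6e^2)$. Cauchy's estimates give $|c_{mn}|\le A_r\,r^{-m}\epsilon^{-n}$ for every $r$. Since $|c_{mn}|=|c_{nm}|$, taking the geometric mean of the two bounds gives
\begin{equation}
|c_{mn}|\le A_r\,(r\epsilon)^{-(m+n)/2}.
\end{equation}
As $r$ is arbitrary, $\psi$ is entire. It is then a joint eigenfunction in $L^2(w)$, and so a multiple of one of the $\psi_j$. This completes the proof of the solution stated in Section III.

\subsection{The minimum of the noise}
In view of Eq.~(\ref{upper}), only the lower bound in Eq.~(\ref{limit}) remains. By passing to subsequences, we may assume that $\sigma/\sqrt\lambda$ either diverges or stays bounded. In the first case $\lambda^{-1/2}=o(1/(1+g))$, and Eq.~(\ref{lower}) gives $V\ge(4\sigma-\frac92)/(4\lambda+4\sigma+1)=[1-o(1)]/(1+g)$, as required.

In the second case $1/g=O(\lambda^{-1/2})$. Let a dot denote the derivative with respect to $s=\lambda\tau$, and put $\delta=V-1/(1+g)$. Equation~(\ref{dV}) becomes
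\begin{equation}\label{delta}
\dot\delta=-2(1+1/g)\,\delta+\frac{\overline F}{2\lambda},\qquad \delta(0)=\frac g{1+g}.
\end{equation}
With $\nu=2-x^2-y^2=2-(R+Z)/2\lambda$, which lies in $[0,2]$, Eq.~(\ref{L}) gives
\begin{align}
\lambda^{-1}L(R^2)&=6\nu R+4(1-1/g)R^2-R^2(R-Z)/\lambda,\label{R2}\\
\lambda^{-1}L(RZ)&=\nu(R+Z)-RZ(R-Z+4\sigma+4)/\lambda.\label{RZ}
\end{align}
Let $m=\overline{R^2}$. Using $R\le4\lambda$, the Cauchy--Schwarz inequality and Eq.~(\ref{Z2}) in Eq.~(\ref{R2}), we find $\dot m\le4m+12\overline R+4\overline{RZ}\le4m+21\sqrt m$. Hence
\begin{equation}\label{mbound}
\overline{R^2}\le28\,e^{4s},\qquad \overline{RZ}=O(e^{2s}).
\end{equation}
Splitting the average at $Z=\lambda^{1/4}$ and using Eq.~(\ref{subgauss}) also gives
\begin{equation}
\overline{R^2Z}\le\lambda^{1/4}\,\overline{R^2}+16\,\overline{Z^9}=O(\lambda^{1/4}e^{4s}).
\end{equation}

Define $s_0$ by $e^{2s_0}=9\sqrt\lambda$, and consider first $s\le s_0$. All the error terms below are uniform in $s$. Equations~(\ref{dU}) and (\ref{mbound}) give $d\overline R/ds=2+2\overline R+O(\lambda^{-1/2}e^{2s})$, so that
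\begin{equation}\label{Rmean}
\overline R=[1+o(1)]e^{2s}-1 .
\end{equation}
Equation~(\ref{RZ}) then gives $d\overline{RZ}/ds\ge2\overline R-O(\lambda^{-1/4}e^{2s})$, and so $\overline{RZ}\ge[1-o(1)]e^{2s}-1-2s$. Thus $\overline F\ge[2-o(1)]e^{2s}-O(\ln\lambda)$. Since $s_0/g\to0$, integrating Eq.~(\ref{delta}) yields
\begin{equation}\label{early}
\delta\ge[1-o(1)]\Big(e^{-2s}+\frac{e^{2s}}{4\lambda}\Big)-O\Big(\frac{\ln\lambda}{\lambda}\Big)\ge\frac{1-o(1)}{\sqrt\lambda}.
\end{equation}

It remains to exclude a revival of squeezing after $s_0$. We do this by showing that $\overline R$ stays large. Let $h=e^{-R/\ell}$, with $\ell=28e^{2s_0}=252\sqrt\lambda$. The inequality $e^{-z}\le1-z+z^2/2$ for $z\ge0$, with Eqs.~(\ref{mbound}) and (\ref{Rmean}), gives $\overline h\le1-\frac1{56}+o(1)\le\frac{59}{60}$ at $s_0$. Moreover,
\begin{equation}
\lambda^{-1}Lh=-\frac h\ell\Big[\nu+2R\Big(1-xy-\frac1g-\frac\nu\ell\Big)\Big].
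\end{equation}
Where $R>\lambda$, the bracket is $O(\lambda)$ and $h\le e^{-\sqrt\lambda/252}$. Where $R\le\lambda$, we have $xy\le\frac14$, so for large $\lambda$ the bracket is at least $\nu\ge0$. In this region $\nu\ge1$ unless $Z>\lambda$, an event of probability at most $\overline Z/\lambda\le1/\lambda$. Therefore
\begin{equation}
\frac{d\overline h}{ds}\le-\frac{\overline h-o(1)}{\ell}
\end{equation}
uniformly in $s$, and $\overline h\le\frac{59}{60}$ for all $s\ge s_0$. It follows that $\overline R\ge\ell(1-\overline h)\ge4.2\sqrt\lambda$, and hence $\overline F\ge4.2\sqrt\lambda-\frac92$. For large $\lambda$, Eq.~(\ref{delta}) then gives $\dot\delta>0$ whenever $s\ge s_0$ and $\delta<\lambda^{-1/2}$. The last bound in Eq.~(\ref{early}) thus holds at all times, which proves Eq.~(\ref{limit}).

\end{document}
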